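\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}

\title[Permutation binomials beyond the coprime-index case]
{Permutation binomials of the form $X^r(X^{d(q-1)}+a)$ beyond the coprime-index case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Put $\ell_j=(q^j-1)/(q-1)$ and $\eta=\gcd(d,\ell_e)$. The permutation binomials $X^r(X^{d(q-1)}+a)$ of $\F_{q^e}$ were classified by Fan for $\eta=1$ and by Tang and Fan for $\eta=2$. We extend Fan's classification, in every characteristic, to the case where $d$ is only assumed coprime to $\ell_u$ for one divisor $u\ge3$ of $e$, and $\eta$ lies in an explicit range. If $\pi$ is the least prime factor of $e/u$ and $u\ge2\pi$, the range reaches order $q^{\pi-1}$. This order is optimal when $\pi\nmid u$. As a consequence, if $q\ge\eta^2e^2$ and a permutation with $\eta>1$ exists, then the product of the odd primes dividing $e$ is at most $\eta$. The proof uses Jacobi sums with periodic exponents to determine $r$ modulo $\ell_u$, even though the binomial need not preserve $\F_{q^u}$. Weil's bound on a coset of this subfield then produces a collision.
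\end{abstract}
\maketitle

\section{Introduction}

A \emph{permutation polynomial} of a finite field is a polynomial that maps the field bijectively onto itself. Binomials are the simplest polynomials for which no general criterion is known. Fix a prime power $q$ and integers $e\ge2$ and $d,r\ge1$, and consider
\begin{equation}\label{eq:family}
 f(X):=X^r\bigl(X^{d(q-1)}+a\bigr),\qquad a\in\F_{q^e}^\times .
\end{equation}
Throughout, we write
\[
 \ell_j:=\frac{q^j-1}{q-1},\qquad \eta:=\gcd(d,\ell_e),
\]
and we use freely that $\gcd(\ell_i,\ell_j)=\ell_{\gcd(i,j)}$.

Fan \cite[Theorem~1.1]{Fan26} determined when $f$ permutes $\F_{q^e}$ for $d=1$. He deduced the answer whenever $d$ is coprime to $\ell_e$ \cite[Corollary~6.1]{Fan26}, and proposed the case $\eta>1$ as the next problem. Our main theorem asks for coprimality on a single intermediate field only.

\begin{theorem}\label{thm:main}
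Let $u\ge2$ be a divisor of $e$ with $\gcd(d,\ell_u)=1$. If $u<e$, put $k=e/u$, let $\pi$ be the least prime factor of $k$, and assume that
\begin{gather}
 \eta\le\max\bigl\{q/8,\ (q/4^k)^{\pi-1}\bigr\},\label{eq:range}\\
 2k\eta\le q^{u/2-1}.\label{eq:weil}
\end{gather}
Then $f$ permutes $\F_{q^e}$ if and only if $\eta=1$ and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gcd(r,q-1)=1$;
\item $(-a)^{\ell_e}\ne1$;
\item $r\ell_h\equiv d\pmod{\ell_e}$ for some $1\le h<e$ with $\gcd(h,e)=1$.
\end{enumerate}
\end{theorem}

The case $u=e$ is Fan's classification. The new assertion is that no permutation with $\eta>1$ exists under these hypotheses. It places no restriction on $r$, on $a$, or on the characteristic.

The range for $\eta$ has the right order of magnitude. If $u\ge2\pi$, the single inequality $\eta\le(q/4^k)^{\pi-1}$ implies both \eqref{eq:range} and \eqref{eq:weil}. If also $\pi\nmid u$, consider $X^{q^\pi}+aX$, where $-a$ is not a $(q^\pi-1)$-th power. This is a permutation of the form \eqref{eq:family} with $\gcd(d,\ell_u)=1$ and $1<\eta=\ell_\pi<2q^{\pi-1}$.

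The main step is to show that condition~(iii) survives on the subfield $\F_{q^u}$. This step does not need \eqref{eq:weil}. It cannot be obtained by restricting $f$, because in general no rescaling of $f$ preserves $\F_{q^u}$.

\begin{theorem}\label{thm:subfield}
Let $u$ be a divisor of $e$ with $2\le u<e$ and $\gcd(d,\ell_u)=1$, and assume \eqref{eq:range}. If $f$ permutes $\F_{q^e}$, then $r\ell_h\equiv d\pmod{\ell_u}$ for some $1\le h<u$ with $\gcd(h,u)=1$.
\end{theorem}

For a given $\eta>1$ and large $q$, Theorem~\ref{thm:main} leaves only a sparse set of extension degrees.

\begin{corollary}\label{cor:degrees}
Suppose that $\eta>1$, that $q\ge\eta^2e^2$, and that $f$ permutes $\F_{q^e}$. Then $\gcd(\eta,\ell_u)>1$ for every divisor $u\ge3$ of $e$. In particular, the product of the odd primes dividing $e$ is at most $\eta$. If $\eta$ is a prime power, then $e$ is a prime power or twice a prime power.
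\end{corollary}

For example, when $\eta=3$ and $q\ge9e^2$, only the degrees $2^j$, $3^j$ and $2\cdot3^j$ remain. Theorem~\ref{thm:main} and Corollary~\ref{cor:degrees} are proved in Section~\ref{sec:collision}.

\subsection*{Related work and novelty}
Masuda--Zieve \cite{MZ09} showed that a permutation binomial $X^m+aX^n$ of a prime field $\F_p$ has $\gcd(m-n,p-1)>\sqrt p-1$. Over extension fields, linearized binomials rule out such a bound. Masuda--Rubio--Santiago \cite{MRS22} conjectured that for $d=1$ their compositions with monomials are the only permutations in \eqref{eq:family}. Proofs were given by Fan \cite{Fan26} and by Ni--Pang--Yu--Yuan \cite{NPYY26}. For $\eta>1$, Hou--Pallozzi Lavorante \cite{HPL23} obtained nonexistence results when $e=2$ and $q$ is large in terms of $r$ and $d$.

The closest earlier work is the complete classification for $\eta=2$ by Tang--Fan \cite{TF26}. For $e=2u$ with $u\ge3$ odd, they first derive a congruence modulo $\ell_u$ from power sums and then find a collision using a coset of $\F_{q^u}^\times$. We adopt this two-step plan and carry it out for general $\eta$ and $e/u$. For $\eta=2$ their theorem is stronger than ours, since it covers all $q$ and $e$.

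Several ingredients of the digit argument also have predecessors. The family of exponents in Section~\ref{sec:forcing}, and the use of congruences modulo $4$ in characteristic $2$, come from \cite{Fan26}. The remainders $\rho_h$, the inequality \eqref{eq:pure}, and the comparison of good indices at the two ends come from \cite[Sections~3--4]{NPYY26}. The new points are Lemma~\ref{lem:nonperiodic}, which removes the additional terms created by $\eta>1$, and a forcing argument that uses only exponents to which this lemma applies.

\subsection*{Proof strategy}
There are three stages. First, a permutation gives a linear relation among Jacobi sums for each exponent. We use exponents whose base-$q$ digits have period $u$ and include a nearly maximal digit. Every nonperiodic term then has large $p$-adic valuation, and we are left with conditions on words of length $u$ that do not involve $a$ (Section~\ref{sec:jacobi}).

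Second, we solve these conditions by induction. Section~\ref{sec:rotation} introduces an order-preserving contraction of a circle, Section~\ref{sec:forcing} forces one digit, and Section~\ref{sec:propagation} iterates. At the end the gaps of the contraction tile an interval of integers, and this yields Theorem~\ref{thm:subfield}.

Third, the congruence modulo $\ell_u$ turns the collision equation on a coset of $\F_{q^u}^\times$ into a character sum with two linear factors, to which Weil's bound applies (Section~\ref{sec:collision}). Section~\ref{sec:further} describes the cases that we do not settle.

\section{Jacobi sums and digit conditions}\label{sec:jacobi}

Write
\[
 q=p^m,\qquad Q=q^e,\qquad D=d(q-1),\qquad s=\gcd(D,Q-1)=\eta(q-1),
\]
with $p$ prime. The least nonnegative residue of $z$ modulo $n$ is $[z]_n$, the fractional part of $x$ is $\{x\}$, and the base-$q$ digit of an integer $A\ge0$ in place $i$ is $A_i$. In Sections~\ref{sec:jacobi}--\ref{sec:propagation} we assume the hypotheses of Theorem~\ref{thm:subfield}, including that $f$ permutes $\F_Q$. Thus $k\ge2$, and \eqref{eq:range} gives $q\ge8$.

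Let $0\le I,E<p^n-1$, and index their base-$p$ digits by the positions $i\in\mathbb Z/n\mathbb Z$. Say that position $i$ \emph{carries} if
\[
 [p^{n-1-i}I]_{p^n-1}+[p^{n-1-i}E]_{p^n-1}>p^n-1 .
\]
Equivalently, when the positions $i,i-1,i-2,\ldots$ are read cyclically, the two digits do not always sum to $p-1$, and the first sum different from $p-1$ is at least $p$. Let $\kappa(I,E)$ be the number of carrying positions. It is zero exactly when every digit sum is at most $p-1$. For $p=2$, let $\lambda(I,E)$ be the number of $i$ such that bits $i$ and $i+1$ of $E$ are both zero, while bits $i$ and $i+1$ of $I$ differ. We take $n=me$ for residues modulo $Q-1$, and $n=mu$ for residues modulo $q^u-1$.

Let $\omega$ be the Teichm\"uller character of $\F_Q$, with values in $\mathbb Z_p[\zeta_{Q-1}]$. All its powers are taken to vanish at $0$. For $0\le I<Q-1$ and $0<E<Q-1$, put
\[
 J(I,E):=\sum_{x\in\F_Q^\times}\omega(x)^{-I}\omega(1+x)^{-E}.
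\]

\smallskip
\noindent\textbf{Stickelberger's theorem.} If $(Q-1)\nmid I$, the Gauss sum of $\omega^{-I}$ has $p$-adic valuation $\sum_{i=0}^{me-1}\{p^iI/(Q-1)\}$, where $p$ has valuation $1$. See \cite[Section~6.2]{Was97}.

\begin{lemma}\label{lem:jacobi}
The valuation of $J(I,E)$ is $\kappa(I,E)$. If $p=2$, $E$ is odd and $\kappa(I,E)=0$, then
\[
 J(I,E)\equiv-(-1)^{\lambda(I,E)}\pmod4 .
\]
\end{lemma}

\begin{proof}
If $I=0$ or $I+E=Q-1$, then $J(I,E)=-1$ and $\kappa(I,E)=0$. Otherwise $J(I,E)$ is, up to sign, the product of the Gauss sums of $\omega^{-I}$ and $\omega^{-E}$ divided by that of $\omega^{-I-E}$. The first assertion then follows from Stickelberger's theorem.

For the second, put $H=Q-1-E$, a positive even integer. From $\omega(1+x)\equiv1+\omega(x)\pmod2$ we get $\omega(1+x)^H\equiv(1+\omega(x))^H\pmod4$. Hence $J(I,E)\equiv-\binom HI\pmod4$. We evaluate this by the classical congruence
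\[
 (1+T)^H\equiv\prod_i\bigl(1+2T^{2^{i-1}}+T^{2^i}\bigr)\pmod4,
\]
where $i$ runs over the nonzero bits of $H$. Every nonzero bit of $I$ is a bit of $H$. So $\binom HI\equiv1+2\lambda'\pmod 4$, where $\lambda'$ counts those $i$ for which $I-2^{i-1}$ is nonnegative and has all its nonzero bits among those of $H-2^i$. This happens exactly when bit $i-1$ of $H$ is $1$ and bits $i-1$ and $i$ of $I$ differ. Thus $\lambda'=\lambda(I,E)$.
\end{proof}

Call an integer $I$ with $0\le I<Q-1$ \emph{admissible} for $E$ if $DI\equiv rE\pmod{Q-1}$.

\begin{lemma}[Jacobi-sum relation]
For $0<E<Q-1$,
\begin{equation}\label{eq:relation}
 \sum_{I\ \mathrm{admissible}}\omega(a)^{-I}J(I,E)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ permutes $\F_Q^\times$,
\[
 0=\omega(a)^E\sum_{x\ne0}\omega(f(x))^{-E}=\sum_{x\ne0}\omega(x)^{-rE}\omega(1+x^D/a)^{-E}.
\]
By Fourier inversion, $(Q-1)\omega(1+y)^{-E}=\sum_IJ(I,E)\omega(y)^I$ for $y\ne0$. Substitute $y=x^D/a$ and sum over $x$.
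\end{proof}

We now pass to periodic exponents. Put
\[
 L:=\ell_u,\qquad M:=q^u-1=(q-1)L,\qquad R:=\frac{Q-1}{M}=1+q^u+\cdots+q^{u(k-1)},
\]
and define $\rho\in\{1,\ldots,L\}$ by $d\rho\equiv r\pmod L$. For $B=(q-1)\tau$ with $0<\tau<L$, let
\[
 \mathcal A(B):=\{A:\ 0\le A<M,\ A\equiv\rho\tau\pmod L\}.
\]
The multiples of $R$ that are admissible for $E=RB$ are exactly the integers $RA$ with $A\in\mathcal A(B)$. Multiplication by $R$ repeats a word $k$ times, so
\begin{equation}\label{eq:repeat}
 \kappa(RA,RB)=k\,\kappa(A,B),\qquad \lambda(RA,RB)=k\,\lambda(A,B).
\end{equation}
Call $B$ a \emph{test exponent} if one of its base-$q$ digits is at least $q-3$ when $p$ is odd, or at least $q-2$ when $p=2$.

\begin{lemma}[Nonperiodic terms]\label{lem:nonperiodic}
Let $B$ be a test exponent, and let $I$ be admissible for $RB$ with $R\nmid I$. Then $\kappa(I,RB)>0$. If $p=2$, then $\kappa(I,RB)>k$.
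\end{lemma}

\begin{proof}
Take any $A\in\mathcal A(B)$. Then $Q-1$ divides $D(I-RA)$, and hence $s(I-RA)$. As $s\mid\eta M$ and $R\nmid I$, we obtain
\[
 \eta MI\equiv0,\qquad MI\not\equiv0\pmod{Q-1}.
\]
Let $B_i$ be the large digit of $B$. For an integer $\nu\ge0$ to be chosen, put
\[
 y_j=\Bigl\{\frac{p^\nu q^{e-1-i-uj}I}{Q-1}\Bigr\}\quad(0\le j<k),
 \qquad v_j=\eta(y_{j-1}-y_j),
\]
with $j$ read modulo $k$. Since $y_{j-1}\equiv q^uy_j\pmod1$, the $v_j$ are nonzero integers, and
\begin{equation}\label{eq:v}
 v_{j-1}\equiv q^uv_j\pmod\eta,\qquad \sum_jv_j=0 .
\end{equation}
For $\nu=0$, the first base-$q$ digit of $y_j$ is $I_{i+uj}$.

Suppose that the conclusion fails. If $p$ is odd, then $I_{i+uj}\le2$ for every $j$. Taking $\nu=0$ gives $y_j<3/q$, and so $|v_j|<3\eta/q$ for every $j$.

If $p=2$, bits $1,\ldots,m-1$ of $B_i$ are all $1$. A nonzero bit of $I_{i+uj}$ in position $t\ge1$ therefore produces at least $m-t$ carrying positions within place $i+uj$. Hence, if this place contains at most $\nu$ carrying positions, then $y_j<2^{\nu+1}/q$. There are at most $k$ carrying positions in all, so for some $j$ the places belonging to $j-1$ and $j$ contain at most two between them. Thus $\nu=2$ gives $|v_j|<8\eta/q$ for some $j$, while $\nu=k$ gives $|v_j|<2^{k+1}\eta/q$ for every $j$.

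In either characteristic we conclude that $\eta>q/8$, and that $\nu$ can be chosen so that $|v_j|<2^{k+1}\eta/q$ for all $j$. With this choice, consider the circulant matrix $(v_{j-j'})$. Its eigenvalues are $\sum_jv_j\zeta^j$ with $\zeta^k=1$. They are not all zero, and the one at $\zeta=1$ vanishes. Taking Galois conjugates shows that at least $\pi-1$ of them are nonzero. So the matrix has a nonzero minor of order $\pi-1$. By \eqref{eq:v}, each row is a multiple of any other modulo $\eta$, and hence this minor is divisible by $\eta^{\pi-2}$. Hadamard's inequality gives
\[
 \eta^{\pi-2}<\bigl(\sqrt{\pi-1}\;2^{k+1}\eta/q\bigr)^{\pi-1}\le(4^k\eta/q)^{\pi-1}.
\]
Thus $\eta>(q/4^k)^{\pi-1}$ as well, contrary to \eqref{eq:range}.
\end{proof}

Call $A\in\mathcal A(B)$ \emph{carry-free} if $\kappa(A,B)=0$. In Sections~\ref{sec:rotation}--\ref{sec:propagation} the permutation property is used only through the next proposition.

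\begin{proposition}[Digit conditions]\label{prop:digits}
Let $B$ be a test exponent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The number of carry-free members of $\mathcal A(B)$ is not $1$.
\item If $p=2$ and no member is carry-free, then the number of members with $\kappa(A,B)=1$ is not $1$.
\item If $p=2$, $B$ is odd, and exactly two members $A,A'$ are carry-free, then $\lambda(A,B)$ and $\lambda(A',B)$ have opposite parity.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{eq:relation} with $E=RB$, together with Lemmas~\ref{lem:jacobi} and~\ref{lem:nonperiodic} and \eqref{eq:repeat}. If (a) or (b) failed, one term would have smaller valuation than all the others, which is impossible.

In (c), all terms other than those for $RA$ and $RA'$ are divisible by $4$, because $k\ge2$. If the parities agreed, we would get $\zeta+\zeta'\equiv0\pmod4$ for two roots of unity of odd order. Reduction modulo $2$ gives $\zeta=\zeta'$, and then $2\zeta\equiv0\pmod4$, which is false.
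\end{proof}

\section{Remainders and a contracted rotation}\label{sec:rotation}

For $0\le h\le u$, define $\rho_h\in\{1,\ldots,L\}$ by $\rho_h\equiv\rho\ell_h\pmod L$. Then $\rho_0=\rho_u=L$ and $\rho_1=\rho$. Moreover,
\begin{equation}\label{eq:recurrence}
 \rho_h\equiv q\rho_{h-1}+\rho\pmod L,\qquad q^h\rho\equiv\rho+(q-1)\rho_h\pmod M .
\end{equation}
Our aim is to show that some $\rho_h$ equals $1$.

\begin{lemma}\label{lem:pure}
For $1\le h<u$,
\begin{equation}\label{eq:pure}
 \rho_h\le L-q^h .
\end{equation}
Moreover $q\rho_{u-1}=L-\rho$, and so $\rho\equiv1\pmod q$.
\end{lemma}

\begin{proof}
Take the test exponent $B=q^u-q^h=(q-1)(L-\ell_h)$. The least member of $\mathcal A(B)$ is $L-\rho_h$, and a member is carry-free exactly when it is less than $q^h$. Since $q^h<L$, at most one member is carry-free. By Proposition~\ref{prop:digits}(a) none is, which proves \eqref{eq:pure}.

In particular $q\rho_{u-1}\le q\ell_{u-1}=L-1$. So $q\rho_{u-1}+\rho$ is a multiple of $L$ lying strictly between $0$ and $2L$.
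\end{proof}

Call $h\in\{1,\ldots,u\}$ \emph{good} if $\rho_h\equiv1\pmod q$. The indices $1$ and $u$ are good. Define a map $g$ from the real interval $(0,L]$ to itself by
\[
 g(y):=\begin{cases}(y-\rho)/q,&y>\rho,\\ L+(y-\rho)/q,&y\le\rho.\end{cases}
\]
Maps of this kind are known in dynamics as contracted rotations; we need only the following elementary properties. The map $g$ is injective and preserves the cyclic order on $(0,L]\cong\mathbb R/L\mathbb Z$, since it is an increasing map onto an interval of length $L/q$ followed by reduction modulo $L$. Its image is $(0,\rho_{u-1}]\cup(L-\rho/q,L]$.

If $h$ is good, then $g(\rho_h)$ is an integer, and \eqref{eq:recurrence} gives $g(\rho_h)=\rho_{h-1}$. In that case
\begin{equation}\label{eq:epsilon}
 q\rho_{h-1}+\rho=\rho_h+q\varepsilon_hL
\end{equation}
with $\varepsilon_h\in\{0,1\}$. Inspecting the two branches of $g$, we find
\begin{equation}\label{eq:branches}
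 \begin{aligned}
 \varepsilon_h=0&\ \Longrightarrow\ \rho_{h-1}\le\rho_{u-1}\ \text{ and }\ \rho_{h-1}<\rho_h,\\
 \varepsilon_h=1&\ \Longrightarrow\ \rho_{h-1}>L-\rho/q>\rho_{u-1}\ \text{ and }\ \rho_{h-1}>\rho_h .
 \end{aligned}
\end{equation}
For $1\le i<u$, define the \emph{gap}
\[
 G_i:=\bigl(\rho_{u-i},\ \rho_{u-i}+M/q^i\bigr].
\]

\begin{lemma}\label{lem:gaps}
Each $G_i$ is contained in the open interval $(0,L)$, and $G_1$ is the complement of the image of $g$. If $1\le i\le u-2$ and $u-i$ is good, then $g(G_i)=G_{i+1}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:pure}, because $M/q^i<q^{u-i}$. The second follows from $\rho_{u-1}+M/q=L-\rho/q$. For $y\in G_i$ and good $u-i$ we have
\[
 g(y)\equiv\rho_{u-i-1}+(y-\rho_{u-i})/q\pmod L .
\]
The right side runs over $G_{i+1}\subset(0,L)$, so the congruence is an equality.
\end{proof}

Put $\sigma_N:=L-\rho_{u-N}$. For $1\le N<u$, let $\mathsf P(N)$ denote the following three statements together:
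\begin{enumerate}[label=\textup{(P\arabic*)}]
\item the indices $1,\ldots,N$ and $u-N+1,\ldots,u$ are good;
\item $\rho_N\equiv q^N\sigma_N\pmod M$;
\item if $N\ge2$, then $\varepsilon_N=\varepsilon_{u-N+1}$.
\end{enumerate}
Lemma~\ref{lem:pure} gives $q\sigma_1=M+\rho$, so $\mathsf P(1)$ holds.

\section{Forcing the next digit}\label{sec:forcing}

In this section we fix $1\le N\le u-2$, assume $\mathsf P(N)$, and write $\sigma=\sigma_N$, so that $0<\sigma<L$. We shall prove that $q\mid\sigma$, which says that $u-N$ is good. For $1\le c\le q-2$, put
\[
 B^{(c)}:=c+(q-1-c)q^N=(q-1)\bigl(1+(q-1-c)\ell_N\bigr),
\]
\[
 t_c:=\Bigl\lfloor\frac{\rho+(q-1-c)\rho_N}{L}\Bigr\rfloor,\qquad
 t'_c:=\Bigl\lceil\frac{c\sigma-\rho}{L}\Bigr\rceil .
\]
Then $0\le t_c\le q-1-c$ and $0\le t'_c\le c$. We use only $c=q-2$, $c=1$ and, for odd $p$, $c=2$. In these cases $B^{(c)}$ is a test exponent.

\begin{lemma}\label{lem:two-digits}
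The members of $\mathcal A(B^{(c)})$ are the integers
\[
 A=\rho+(q-1-c)\rho_N+jL-\theta M,\qquad t'_c\le j\le t'_c+q-2,
\]
where $\theta=1$ if $j\ge q-1-t_c$ and $\theta=0$ otherwise. Their digits satisfy
\begin{equation}\label{eq:two-digits}
 A_0\equiv j-c+\theta,\qquad A_N\equiv j+1-c\sigma\pmod q .
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le t_c+j\le2q-3$, the quotient $\lfloor A/L\rfloor=t_c+j-\theta(q-1)$ takes each of the values $0,\ldots,q-2$ once. This proves the first assertion. The formula for $A_0$ follows from $\rho\equiv\rho_N\equiv L\equiv1$ and $M\equiv-1\pmod q$.

By the definition of $t'_c$, the integer $A^*=\rho-c\sigma+jL$ lies in $[0,M)$. From \eqref{eq:recurrence}, (P2) and $qL\equiv L\pmod M$ we get $q^NA^*\equiv A\pmod M$. Multiplication by $q^N$ modulo $M$ rotates the base-$q$ digits by $N$ places, so $A_N\equiv A^*\pmod q$.
\end{proof}

\begin{proposition}\label{prop:first}
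We have $p\mid\sigma$.
\end{proposition}

\begin{proof}
Take $c=q-2$, so that $B^{(c)}=(q-2)+q^N$ and $t_c\in\{0,1\}$. The value $j=q-2$ is in the range of Lemma~\ref{lem:two-digits}. It gives a member $A^\circ$ with
\[
 A^\circ_0=t_c\le1,\qquad A^\circ_N\equiv2\sigma-1\pmod q .
\]
Every other $j$ has the form $j_0+\theta(q-1)$ with $0\le j_0\le q-3$, and gives
\begin{equation}\label{eq:others}
 A=\rho+\rho_N+j_0L,\qquad A_0=j_0+2\ge2 .
\end{equation}
None of these other members is carry-free.

\emph{Odd characteristic.} The member $A^\circ$ is carry-free exactly when $A^\circ_N\not\equiv-1\pmod p$. So Proposition~\ref{prop:digits}(a) gives $p\mid2\sigma$.

\emph{Characteristic two.} Suppose that $\sigma$ is odd. Then $A^\circ_N\equiv1\pmod4$, and $A^\circ$ has exactly one carrying position, namely $mN$. By Proposition~\ref{prop:digits}(b), some member $A$ in \eqref{eq:others} also has exactly one carrying position. Bits $1,\ldots,m-1$ of $B^{(c)}$ are $1$, so this position is $m-1$, and $A_0\in\{q/2,q/2+1\}$. Position $m$ does not carry, so both $A$ and $B^{(c)}$ have a zero bit there. Hence $N\ge2$ and $A_1$ is even. Position $mN$ does not carry, so $A_N$ is even as well.

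We show that in fact $A_1+A_N$ is odd. Since $u-1$ is good, $\rho=L-q\rho_{u-1}\equiv1\pmod{q^2}$. By \eqref{eq:epsilon}, $\rho_N\equiv1+q(1-\varepsilon_N)\pmod{q^2}$. Therefore \eqref{eq:others} and \eqref{eq:two-digits} give
\[
 A_1\equiv j_0+1-\varepsilon_N,\qquad A_N\equiv j_0+1+\theta\pmod2 .
\]
Here $\theta=0$ exactly when $j_0\ge t'_c$, that is, when $\rho+j_0L\ge(q-2)\sigma$. Now apply (P3) and \eqref{eq:branches} with $h=u-N+1$. If $\varepsilon_N=1$, then $\sigma<\rho/q$, so $\theta=0$. If $\varepsilon_N=0$, then $\sigma>L-L/q$, so
\[
 (q-2)\sigma>(q-3)L\ge qL/2>\rho+j_0L,
\]
and $\theta=1$. In both cases $A_1+A_N$ is odd, a contradiction.
\end{proof}

\begin{proposition}\label{prop:forcing}
We have $q\mid\sigma$; that is, $u-N$ is good.
\end{proposition}

\begin{proof}
Suppose not. Let $c\in\{1,2\}$ with $c<p$, and put $z_c=[c\sigma]_q$. By Proposition~\ref{prop:first}, $z_c$ is a multiple of $p$ with $p\le z_c\le q-p$. A member $A$ of $\mathcal A(B^{(c)})$ is carry-free exactly when
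\[
 A_N\le c\qquad\text{and}\qquad[A_0]_p\le p-1-c .
\]
For $0\le i\le c$, the integer $j=z_c-1+i$ lies in $[c,q-2]$, and hence in the range of Lemma~\ref{lem:two-digits}. It gives the unique member with $A_N=i$, and this member has $A_0\equiv i+\theta-1-c\pmod p$. So it is carry-free exactly when $(i,\theta)$ is $(0,0)$ or $(c,1)$. The first case occurs if and only if $z_c+t_c\le q-1$, and the second if and only if $z_c+t_c\ge q-c$. At least one of these inequalities holds. By Proposition~\ref{prop:digits}(a), both do:
\begin{equation}\label{eq:window}
 q-c\le z_c+t_c\le q-1 .
\end{equation}

\emph{Odd characteristic.} Use \eqref{eq:window} for $c=1$ and $c=2$. Since $t_1-t_2\in\{0,1\}$, we get $|z_2-z_1|\le1$. Both numbers are multiples of $p$, so they are equal. Then $2\sigma\equiv\sigma\pmod q$, a contradiction.

\emph{Characteristic two.} For $c=1$ there are exactly two carry-free members $A$ and $A'$. They come from consecutive values of $j$, with $\theta=0$ and $\theta=1$ respectively. Thus
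\[
 A_N=0,\qquad A'_N=1,\qquad A'=A+L-M=A+(L+1)-q^u .
\]
The zero bits of $B^{(1)}=1+(q-2)q^N$ fill the two intervals of positions $[1,mN]$ and $[m(N+1),mu-1]$. Hence $\lambda(A,B^{(1)})$ is congruent modulo $2$ to the sum of the bits of $A$ in the four end positions, and likewise for $A'$. The two members differ in all four of these positions:
\begin{itemize}
\item in position $1$, because $A'\equiv A+2\pmod q$;
\item in position $mN$, because $A_N=0$ and $A'_N=1$;
\item in position $m(N+1)$, because adding $L+1$ to $A$ in base $q$ produces no carry out of place $N$, so that $A'_{N+1}\equiv A_{N+1}+1\pmod q$;
\item in position $mu-1$, because $A'<L\le q^u/2\le M-L\le A$.
\end{itemize}
So $\lambda(A,B^{(1)})\equiv\lambda(A',B^{(1)})\pmod2$, contrary to Proposition~\ref{prop:digits}(c).
\end{proof}

\section{Propagation and the subfield congruence}\label{sec:propagation}

\begin{proposition}\label{prop:propagation}
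The statement $\mathsf P(N)$ holds for every $1\le N<u$.
\end{proposition}

\begin{proof}
We know $\mathsf P(1)$. Assume $\mathsf P(N)$ with $N\le u-2$. By Proposition~\ref{prop:forcing}, $u-N$ is good. Hence
\begin{equation}\label{eq:iterate}
 g^N(L)=\rho_{u-N},\qquad g^N(\rho_N)=L,\qquad g^N(\rho_{u-1})=\rho_{u-N-1},
\end{equation}
and Lemma~\ref{lem:gaps} gives $g^N(G_1)=G_{N+1}$. Since $L\notin G_{N+1}$, we have $\rho_N\notin G_1$. So $\rho_N=g(y)$ for some $y\in(0,L]$. This $y$ is an integer congruent to $q\rho_N+\rho$ modulo $qL$. Therefore $y=\rho_{N+1}$ and $y\equiv1\pmod q$, which proves (P1) at level $N+1$.

By \eqref{eq:pure}, \eqref{eq:iterate} and the injectivity of $g$, the points $L$, $\rho_N$, $\rho_{u-1}$ are distinct. Since $g^N$ preserves their cyclic order, \eqref{eq:iterate} gives
\[
 \rho_N<\rho_{u-1}\iff\rho_{u-N-1}<\rho_{u-N}.
\]
By \eqref{eq:branches}, this says that $\varepsilon_{N+1}=\varepsilon_{u-N}$, which is (P3). Denote the common value by $\varepsilon$.

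Finally, \eqref{eq:epsilon} with $h=u-N$ gives $q\sigma_{N+1}=M+\sigma_N+\rho-q\varepsilon L$. Multiply by $q^N$, and use (P2), \eqref{eq:recurrence}, and \eqref{eq:epsilon} with $h=N+1$. We obtain
\[
 q^{N+1}\sigma_{N+1}\equiv\rho_N+q^N\rho-q\varepsilon L\equiv q\rho_N+\rho-q\varepsilon L=\rho_{N+1}\pmod M .
\]
This is (P2) at level $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subfield}]
By $\mathsf P(u-1)$, every index is good, so $G_i=g^{i-1}(G_1)$ for $1\le i<u$. The map $g$ is injective and its image misses $G_1$. Hence these gaps are pairwise disjoint.

For $1\le h<u$, let $S_h$ be the set of integers $y$ with $\rho_h\le y<\rho_h+q^h$. If $y\in S_h$, then $y+\frac12\in G_{u-h}$, so the sets $S_h$ are pairwise disjoint. By \eqref{eq:pure} they lie in $\{1,\ldots,L-1\}$, and their sizes add up to $q+\cdots+q^{u-1}=L-1$. Hence one of them contains $1$, and for that $h$ we have $\rho_h=1$.

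Thus $\rho\ell_h\equiv1\pmod L$. This forces $\gcd(\ell_h,\ell_u)=1$, so $\gcd(h,u)=1$. Multiplying by $d$ gives $r\ell_h\equiv d\pmod{\ell_u}$.
\end{proof}

\section{Collisions on a coset of the subfield}\label{sec:collision}

It remains to lift the congruence from $\ell_u$ to $\ell_e$. We keep the notation $Q$, $D$, $s$, $M$, but no longer assume \eqref{eq:range}.

\smallskip
\noindent\textbf{Weil's bound.} Let $K$ be a finite field, let $F\in K[T]$ have degree $n\ge1$, and let $\psi$ be a nontrivial complex character of $(K[T]/(F))^\times$, extended by zero. Then
\[
 \Bigl|\sum_{t\in K}\psi(T-t)\Bigr|\le(n-1)\sqrt{|K|};
\]
see \cite[Theorem~2.1]{Wan97}.

\begin{proposition}\label{prop:lift}
Let $e=uk$ and assume \eqref{eq:weil}. Suppose that $f$ permutes $\F_Q$ and that $r\ell_h\equiv d\pmod{\ell_u}$ for some $h\ge1$. Then $\gcd(r,Q-1)=1$, and there is a positive integer $h'\equiv h\pmod u$ with
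\[
 r\ell_{h'}\equiv d\pmod{\ell_e},\qquad \eta=\ell_{\gcd(h',e)} .
\]
\end{proposition}

\begin{proof}
Since $f(\zeta x)=\zeta^rf(x)$ whenever $\zeta^s=1$, we have $\gcd(r,s)=1$. Since $f$ has no nonzero root, the coset $\mathcal C=-a(\F_Q^\times)^s$ contains no $s$-th power. The hypothesis gives $D\equiv r(q^h-1)\pmod M$. So $\gcd(r,M)$ divides $s$, and therefore equals $1$.

Put $K=\F_{q^u}$ and choose a generator $w$ of $\F_Q^\times$. Define $\alpha,\beta\in\F_Q^\times$ by
\[
 \alpha=w^{-r},\qquad \beta^{q^h}=w^{-r-D}.
\]
We claim that $\alpha$ and $\beta$ are conjugate over $K$. Suppose not, and let $F$ be the product of their minimal polynomials over $K$, so that $\deg F\le2k$. For a complex character $\chi\ne1$ of $\F_Q^\times$ with $\chi^s=1$, put
\[
 \psi(P)=\chi\bigl(P(\beta)\bigr)^{q^h}\,\overline\chi\bigl(P(\alpha)\bigr)\qquad(P\in K[T]).
\]
This is a character modulo $F$. By the Chinese remainder theorem there is a $P$ with $P(\beta)=1$ and $P(\alpha)=\alpha$. Then $\psi(P)=\chi(w)^r\ne1$, so $\psi$ is nontrivial.

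By orthogonality and Weil's bound, the number of $t\in K\setminus\{\alpha,\beta\}$ with
\begin{equation}\label{eq:coset}
 \frac{(\beta-t)^{q^h}}{\alpha-t}\in\mathcal C
\end{equation}
is at least
\[
 \frac1s\Bigl(q^u-2-(s-1)(2k-1)q^{u/2}\Bigr).
\]
This is positive, because \eqref{eq:weil} gives $(s-1)(2k-1)\le2ks-2<q^{u/2}-2$. Fix such a $t$. It is nonzero, since $t=0$ gives the $s$-th power $w^{-D}$ in \eqref{eq:coset}.

Write $t=y^r$ with $y\in K^\times$, and put $v=wy$. Then $v^r=t/\alpha\ne1$ and $v^{r+D}=(t/\beta)^{q^h}$, so
\[
 \frac{1-v^{r+D}}{1-v^r}=w^D\,\frac{(\beta-t)^{q^h}}{\alpha-t}\in\mathcal C .
\]
The $D$-th powers in $\F_Q^\times$ are the $s$-th powers. Hence some $x\ne0$ satisfies $x^D(1-v^{r+D})=-a(1-v^r)$. This says that $f(vx)=f(x)$ with $v\ne1$, which is impossible. The claim follows.

Thus $\beta=\alpha^{q^{uj}}$ for some $j\ge0$. With $h'=h+uj$ we obtain $D\equiv r(q^{h'}-1)\pmod{Q-1}$, which is the required congruence. It shows that $\gcd(r,Q-1)$ divides $s$, and so equals $1$. Finally,
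\[
 \eta(q-1)=s=\gcd(q^{h'}-1,Q-1)=q^{\gcd(h',e)}-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $\eta=1$, the equivalence of the permutation property with (i)--(iii) is \cite[Corollary~6.1]{Fan26}. It remains to show that $\eta=1$ whenever $f$ permutes $\F_{q^e}$. This is clear if $u=e$.

If $u<e$, Theorem~\ref{thm:subfield} and Proposition~\ref{prop:lift} give $\eta=\ell_n$, where $n=\gcd(h',e)$ and $h'$ is coprime to $u$. Hence $n\mid k$. If $n>1$, then $\eta\ge\ell_\pi>q^{\pi-1}$, contrary to \eqref{eq:range}. So $n=1$ and $\eta=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
Suppose that $u\ge3$ divides $e$ and that $\gcd(\eta,\ell_u)=1$. Since $\ell_u\mid\ell_e$, we have $\gcd(d,\ell_u)=1$. As $\eta>1$, it follows that $u<e$ and $e\ge6$. The bound $q\ge\eta^2e^2$ now gives $\eta\le q/8$ and $2k\eta\le e\eta\le q^{1/2}\le q^{u/2-1}$. This contradicts Theorem~\ref{thm:main}.

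So each odd prime $u\mid e$ yields a prime divisor of $\gcd(\eta,\ell_u)$. That prime is either $u$ or congruent to $1$ modulo $u$, and hence is at least $u$. Different $u$ yield different primes, because the numbers $\ell_u$ are pairwise coprime. This bounds the product of these $u$ by $\eta$. If $\eta$ is a prime power, then $e$ cannot have two coprime divisors that are both at least $3$. This gives the last assertion.
\end{proof}

\section{Coefficients in the subfield and further directions}\label{sec:further}

When the coefficient lies in the subfield, the restriction \eqref{eq:range} can be dropped from the structural conclusion.

\begin{corollary}
Let $e=uk$ with $u\ge2$ and $\gcd(d,\ell_u)=1$, assume \eqref{eq:weil}, and let $a\in\F_{q^u}^\times$. If $f$ permutes $\F_{q^e}$, then for some $h'\ge1$ it induces the same function as $(X^{q^{h'}}+aX)\circ X^r$.
\end{corollary}

\begin{proof}
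Here $f$ also permutes $\F_{q^u}$, so \cite[Corollary~6.1]{Fan26} gives $r\ell_h\equiv d\pmod{\ell_u}$ for some $h\ge1$. By Proposition~\ref{prop:lift}, $r+D\equiv rq^{h'}\pmod{q^e-1}$ for some $h'\ge1$.
\end{proof}

Our results fall short of a classification of the whole family \eqref{eq:family}. The natural statement is that, for fixed $\eta>1$ and large $q$, there are no permutations in any degree $e\ge4$. Tang--Fan \cite{TF26} prove this for $\eta=2$, and their examples with $e=2$ show that some lower bound on $e$ is needed. We have not proved it in general, for two reasons. Theorem~\ref{thm:subfield} needs a divisor $u\ge2$ of $e$ with $\gcd(d,\ell_u)=1$, and there is none when, for example, $e$ is prime and $\eta>1$. When such a divisor exists, the congruence modulo $\ell_u$ holds for all $q\ge8\eta$, but our way of lifting it needs \eqref{eq:weil}. This excludes $u=2$, and also the case where $e/u$ is large compared with $q^{u/2-1}/\eta$.

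\end{document}
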